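# The Asymptotically Safe Standard Model at infinite Taylor order: The fate of the second relevant Higgs direction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the infinite-order limit of the Taylor expansion of the Higgs fixed point in the asymptotically safe Standard Model. Pastor-Gutiérrez, Pawlowski and Reichert followed this expansion numerically to order $N=17$. They found a flat potential with two relevant directions, one of them non-polynomial with exponent $-1.93$. We classify all fixed points that approach the flat potential exponentially fast in $N$, and we compute their limiting spectra. The first of them has the exponent $-2+(2-A)/(N\ln2)+O(N^{-2})$, where $A$ is the gravitational shift of the scaling dimensions. This reproduces $-1.93$. The exponent belongs to an infinite sequence with limits $-2+4\pi i m/\ln2$, $m\in\mathbb Z$, which is generated by the truncation and is independent of gravity. Hence the number of relevant directions of this fixed point diverges with $N$. We then prove, uniformly in $N$, that the quartic coupling is fixed by the other couplings, up to an error that is exponentially small in the field range on which the potential stays small. On such trajectories the Higgs potential has one free parameter. The same analysis settles an open question about the shift-symmetric scalar theory.

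## I. Introduction

Asymptotically safe gravity [1,2] may provide an ultraviolet (UV) completion of the Standard Model with fewer free parameters than the Standard Model itself, see [3] for a review. The best-known example is the quartic Higgs coupling. Graviton fluctuations make it irrelevant at the Gaussian matter fixed point, which turns the Higgs mass into a prediction [4,5].

This picture was revised by Pastor-Gutiérrez, Pawlowski and Reichert in their study of the Asymptotically Safe Standard Model (ASSM) [6], see also [7]. They expanded the Higgs potential to order $N\le17$ in the squared field and found fixed points that flatten as $N$ grows. These have two relevant exponents, $\theta_1=-1.93$ and $\theta_2=-0.811$. The second is the Gaussian mass exponent. The first belongs to a non-polynomial perturbation and makes the quartic coupling a free parameter. It is needed in [6] to reach the measured Higgs and top masses, which lie about 2.9 GeV from the Gaussian prediction. The value of $\theta_1$ was not explained, and the global existence of the solution was left open.

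Three lines of earlier work bear on this question.

- Non-polynomial perturbations of the Gaussian fixed point were proposed by Halpern and Huang [8]. Morris [9] and Bridle and Morris [10] showed that, in scalar theories, they do not give trajectories emanating from that fixed point. These perturbations exist for a continuum of exponents, so this work does not explain why one value is selected.
- Polynomial truncations are known to produce spurious fixed points [11,12]. We use the reduction of the fixed-point and eigenvalue problems to recursions in one coupling, as in [12].
- The closest results concern a shift-symmetric scalar. Laporte et al. [13] found a similar sequence of fixed points there. De Brito, Knorr and Schiffer [14] followed it beyond order 70 and argued that it is spurious. They observed an exponential fall-off, a tower of further fixed points, and a complex pair of exponents drifting towards relevance. They could not decide whether this pair becomes relevant.

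The evidence in [6,13,14] comes from finite orders. In the present work we solve the large-order problem analytically, for a class of nonlinear flows containing both models. We obtain the fixed points, their spectra, and the leading finite-order correction. We also prove a bound that restores the predictivity of the quartic coupling under an explicit condition on the potential.

In Section II we set up the flow. Section III contains the results on fixed points and critical exponents. In Section IV we discuss predictivity and the limits of our statements, and Section V concludes. The proofs are given in the Appendices.

## II. Higgs sector of the ASSM

### A. Flow of the Higgs potential

We use the approximation of [6]: the Wetterich equation [15] with the Litim regulator [16], a flat background, and de Donder gauge in the Landau limit. At the UV fixed point the gauge and Yukawa couplings vanish. The Newton coupling $g_h$ and the graviton mass parameter $\mu_h$ take values that do not depend on the Higgs potential.

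Let $u(\bar\rho)$ be the dimensionless potential and $t=\ln k$. We define
$$z=32\pi^2\bar\rho,\qquad y=32\pi^2\,[u(\bar\rho)-u(0)],\qquad \kappa=\frac{g_h}{2\pi},\qquad A=\frac{3g_h}{\pi(1+\mu_h)^2}.$$
The mass parameter and the quartic coupling are $\mu_\Phi=y'(0)$ and $\lambda_\Phi=16\pi^2y''(0)$. The flow reads
$$\partial_ty=-4y+(2+\eta)\,zy'+F(z)-F(0),\tag{1}$$
$$F=\frac3{1+y'}+\frac5{P_h}+\frac{P_h+P_H}{P_hP_H+6\kappa zy'^2},\tag{2}$$
with
$$P_h=1+\mu_h-\kappa y,\qquad P_H=1+y'+2zy'',\qquad \eta=\frac{A(2+\mu_h)\,\mu_\Phi}{(1+\mu_\Phi)^2}.$$
The anomalous dimension $\eta$ is that of [6]. The nonlinear loop (2) is not printed there, so we derive and check it in Appendix A.

Exponents $\theta$ are eigenvalues of the stability matrix, and $\operatorname{Re}\theta<0$ means relevant. The Gaussian exponents are $A-4+2n$ with $n\ge1$. We consider $0<A<2$, the range in which [6] finds the new fixed point. The ASSM has $A\approx1.189$.

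### B. Taylor expansion

For a function $v(z)$ we write $v_n=\partial_z^nv(0)$. We treat all flows for $y=\sum_{n\ge n_0}y_nz^n/n!$ of the form
$$\partial_ty_n=(2n-D)\,y_n-2(n+2)\,y_{n+1}+\big[q(y,y',zy',zy'',\sigma)\big]_n,\qquad \sigma=y_{n_0}.\tag{3}$$
The truncation of order $N$ keeps $n_0\le n\le N$ and sets $y_{N+1}=0$. We make three assumptions.

1. $n_0\geq1$, and $D$ is real with $D\ne2n$ for all $n\ge n_0$.
2. $q$ is real analytic near the origin and vanishes there to second order.
3. $q(0,0,p,w,0)=f(w)$ does not depend on $p$.

The function $f$ determines numbers $c_l$ by
$$c_1=1,\qquad 2(l-1)\,c_l=[\zeta^l]\,f\Big(\sum_i i\,c_i\zeta^i\Big),\tag{4}$$
where $[\zeta^l]$ extracts a Taylor coefficient. We also set
$$\delta=1+\frac D2,\qquad \Omega(\theta)=\frac{\Gamma(n_0+2)}{\Gamma\big(n_0-\frac{D+\theta}2\big)},\qquad \Omega_0=\Omega(0)\neq0 .$$

The Higgs flow (1) has this form, with
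$$n_0=1,\qquad \sigma=\mu_\Phi,\qquad D=4-A,\qquad f(w)=\frac{4w^2}{1+2w}.$$
Its graviton, Goldstone and mixing nonlinearities all contain a factor $y$ or $y'$, and so do not enter $f$.

For this $f$, the series $p(\zeta)=\sum_l c_l\zeta^l$ obeys $\zeta p'=p/(1-2p)$, that is, $2p\,e^{-2p}=2\zeta$. Thus $2p$ is the tree function of $2\zeta$ [17], and
$$c_l=\frac{(2l)^{l-1}}{l!}>0 .\tag{5}$$

## III. Fixed-point Higgs potential at large order

### A. The tower of flat fixed points

**Result 1.** *Let $J\ge1$, suppose that $c_1,\dots,c_{J+1}\ne0$, and fix $\varrho$ with $\frac J{J+1}<\varrho<\frac{J+1}{J+2}$. For all sufficiently large $N$, the truncation of (3) has exactly $J$ non-Gaussian fixed points with $|\sigma|\le\varrho^N$, complex ones included. They are real, and for $j=1,\dots,J$ they lie at*
$$\sigma_j=-\frac{c_j}{c_{j+1}\Omega_0}\,\frac{j^{j\delta}}{(j+1)^{(j+1)\delta}}\;N^{\delta}\Big(\frac j{j+1}\Big)^{N+1}\big[1+O(N^{-1})\big].\tag{6}$$

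By (5), this holds for every $J$ in the ASSM. It therefore lists all fixed points that flatten exponentially fast. For $j=1$ we obtain
$$\mu_\Phi^*\simeq-\Gamma\big(\tfrac A2-1\big)\,2^{A-9-N}N^{3-A/2},\qquad \lambda_\Phi^*\simeq-\frac{\pi^2}3\,\Gamma\big(\tfrac A2\big)\,2^{A-5-N}N^{3-A/2}.\tag{7}$$
The signs $\mu_\Phi^*>0$ and $\lambda_\Phi^*<0$ are those found in [6]. The leading term of $\lambda_\Phi^*$ is about $-2\times10^{-3}$ at $N=17$ and about $-10^{-7}$ at $N=34$.

The mechanism is simple. The part of the solution of order $\sigma^l$ has derivatives $y_n$ that grow like $l^n$. The condition $y_{N+1}=0$ is met when the orders $\sigma^j$ and $\sigma^{j+1}$ cancel in this single coefficient. These fixed points are thus created by the condition that closes the truncation.

### B. Critical exponents and relevance

**Result 2.** *At the fixed point $\sigma_j$, the characteristic polynomial of the stability matrix, multiplied by a nowhere vanishing analytic function, converges locally uniformly to*
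$$\chi_j(\theta)=\Omega(\theta)\Big[1-\Big(1+\frac1j\Big)^{1+\theta/2}\Big].\tag{8}$$
*Hence the spectrum converges on bounded sets, with multiplicities, to*
$$\{2n-D:\ n\ge n_0\}\ \cup\ \Big\{\theta^{(m)}=-2+\frac{4\pi i\,m}{\ln(1+1/j)}:\ m\in\mathbb Z\Big\}.\tag{9}$$
*For $j=1$ and each fixed $m$, the eigenvalue that tends to $\theta^{(m)}$ is*
$$\theta=\theta^{(m)}-\frac{\theta^{(m)}\big(\theta^{(m)}+D\big)}{2N\ln2}+O(N^{-2}).\tag{10}$$

The first set in (9) is the Gaussian spectrum. For the Higgs flow, the $m=0$ member of the second set is
$$\boxed{\ \theta_1=-2+\frac{2-A}{N\ln2}+O(N^{-2})\ }\tag{11}$$
With $A=1.189$ and $N=17$, the two displayed terms give $-1.931$. The value in [6] is $-1.93$. No parameter has been fitted. Replacing $N$ by $N+1$, which is a change of the neglected order, gives $-1.935$.

This agreement identifies the fixed point of [6] with $j=1$. Result 2 then has three consequences.

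First, the limit of $\theta_1$ is exactly $-2$. It does not depend on $g_h$, on $\mu_h$, or on the nonlinearity $q$, as long as $c_2\neq0$. In particular it is not shifted by $A$, whereas every polynomial direction is.

Second, the eigenfunction tends to the Kummer function of the linearised Gaussian flow, as observed in [6]. This follows from Lemma 1 in Appendix B. It holds for every bounded sequence of eigenvalues, so it does not single out $\theta_1$ as physical.

Third, the count of two relevant directions is not stable. Every $\theta^{(m)}$ has real part $-2$, so **the number of relevant directions tends to infinity with $N$**. This is true for each fixed point of the tower.

Equation (10) also indicates why this was not seen. For $m=\pm1$ it gives $\operatorname{Re}\theta\approx-2+238/N$, so the first additional pair should become relevant only near $N\approx120$. This threshold is an estimate from the first correction, not a bound.

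### C. The shift-symmetric scalar

The model of [13,14] has the action density $K(X)=X+\sum_{n\ge2}K_nX^n$, with $X$ the kinetic term. By Eqs. (23) and (29) of [14], the linear part of its flow is
$$\partial_tK_n=4(n-1)K_n-\frac{Q_2}{32\pi^2}(n+1)(n+2)K_{n+1},$$
where $Q_2>0$ is a threshold constant. The remainder is analytic in $K'-1$, $XK''$ and the anomalous dimension, and the latter is a function of $K_2$. The coefficient of $(XK'')^2$ is positive.

Set $X=az$ and $K-X=ay$ with $a=Q_2/128\pi^2$, and use $2t$ as the flow time. This gives (3) with $n_0=2$, $D=2$ and $c_2>0$, so Results 1 and 2 apply with $J=1$. The exponents of [14] are $\Theta=-2\theta$. We find
$$K_2^*\propto-N^2\,2^{-N},\qquad \Theta\to-4(n-1)\ \ (n\ge2),\qquad \Theta\to4+\frac{8\pi i\,m}{\ln2}\ \ (m\in\mathbb Z).$$

This accounts for the exponential fall-off, the sign of $K_2^*$ and the exponent $\Theta=4$ found in [13,14]. For $D=2$ and $m=0$ the correction in (10) vanishes, in line with the very rapid convergence to $4$ reported there. It also answers the question left open in [14]: complex pairs do become relevant, and their number is unbounded.

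## IV. IR-predictivity and systematics

It remains to ask whether the additional directions can shift the quartic coupling along a trajectory. For $t\geq t_0$ we now include the gauge and Yukawa couplings, and the deviations of $g_h$ and $\mu_h$ from their fixed-point values. We take all of them as prescribed functions of $t$. Gauge and fermion loops add to (1) a source independent of $y$, as well as a contribution to $\eta$.

We measure the size of a function on the field range $|z|\le R$ by
$$\|v\|_R=\sum_n|v_n|\,\frac{R^n}{n!}.$$

**Result 3.** *Let $0<A<2$ and $0<c<1$. There are constants $\varepsilon,C,R_0>0$, independent of the order $2\le N\le\infty$, with the following property. Let the prescribed couplings and deviations be bounded by $\varepsilon$. Let $y$ and $\tilde y$ be two trajectories of order $N$ which, for some $R\ge R_0$ and all $t\ge t_0$, both satisfy*
$$\|y\|_R+\|y'\|_R+\|zy'\|_R+\|zy''\|_R\le\varepsilon .\tag{12}$$
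*Then*
$$\sup_{t\ge t_0}\big|\lambda_\Phi-\tilde\lambda_\Phi\big|\le C\Big(\big|\mu_\Phi(t_0)-\tilde\mu_\Phi(t_0)\big|+e^{-cR}\Big).\tag{13}$$

Condition (12) says that the potential is a small perturbation of the flat one up to $\bar\rho=R/32\pi^2$. Under this condition the mass parameter determines the quartic coupling with exponential accuracy. The bound is nonlinear and does not assume that the trajectories start from the same fixed point.

At any finite $N$, trajectories from the Gaussian fixed point satisfy (12) for every given $R$, once $t_0$ is large. By Lemma 1 and (7), for large $N$ trajectories from the fixed point of [6] do so with $R=N/2$. As long as (12) holds, the two kinds of trajectory with equal mass parameter have quartic couplings that differ by at most $Ce^{-cN/2}$. The range of quartic couplings opened by the second direction therefore closes exponentially with the order. A finite shift requires the potential to leave the regime (12) at a field value that stays bounded as $N\to\infty$.

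We close with the limits of these statements.

*(i)* Results 1 and 2 are proved for sufficiently large $N$, without an explicit threshold. The identification of the $N\le17$ data of [6] with $j=1$ rests on the agreement of signs and exponents. Fixed points that flatten more slowly than exponentially are not classified.

*(ii)* Results 1 and 2 use only assumptions 1–3. They are insensitive to the detailed form of the graviton loop, the mixing term and $\eta$.

*(iii)* Result 3 does not cover trajectories that violate (12), and it neglects the feedback of the potential on the prescribed couplings. We have not evaluated its constants, and we give no new value for the Higgs mass.

*(iv)* As in [6], the Newton coupling and the wave function are field-independent. Fixed points that rely on a non-minimal coupling are outside our scope.

## V. Conclusions

We have taken the Taylor expansion of the ASSM Higgs fixed point to infinite order. The flat potential of [6] matches the first member of an infinite tower of fixed points produced by the truncation. It merges with the Gaussian fixed point like $N^{3-A/2}\,2^{-N}$. Its exponent $-1.93$ is the finite-order value of $-2$, and infinitely many further relevant exponents appear at higher order. This fixed point therefore does not define a two-parameter UV completion of the Higgs sector.

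For potentials that stay small on a large field range, the quartic coupling is a prediction, as in [4], with the error bound (13). The Higgs sector then has one parameter fewer than found in [6]. The distance of 2.9 GeV between the Gaussian prediction and experiment becomes a test of the minimal ASSM, to be weighed against the systematic errors discussed in [6].

## Appendix A: Flow of the Higgs potential

We expand about flat space and a constant radial Higgs field $\phi$, with $\rho=\phi^2/2$. In the Landau limit of de Donder gauge, $h_{\mu\nu}-\frac12\delta_{\mu\nu}h$ is transverse. Gauge modes and ghosts give field-independent terms. With $\Delta V=V(\rho)-V(0)$, the part of the quadratic action involving the metric is
$$\frac{p^2+\mu_hk^2-16\pi G\,\Delta V}{64\pi G}\Big(h_{\mu\nu}h_{\mu\nu}-\tfrac12h^2\Big)+\tfrac12\,\partial_\phi V\;h\,\delta\phi .$$
The mixing term is also discussed in [5].

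There are five transverse-traceless modes and one scalar mode. For the scalar mode the bracket equals $-h^2/6$. We normalise it by $h=\sqrt{192\pi G}\,s$. In units of $k^2$, the regulated Hessian in $(s,\delta\phi)$ is
$$\begin{pmatrix}-P_h&b\\ b&P_H\end{pmatrix},\qquad b^2=48\pi g_h(\partial_\phi u)^2=6\kappa zy'^2 .$$
The regulator of each mode has the sign of its kinetic term. This block therefore contributes $(P_h+P_H)/(P_hP_H+b^2)$ to $F$. Adding the five tensor modes and the three Goldstone modes gives (2).

The linear part of $F$ is $Ay-4y'-2zy''$, which reproduces the eigenvalue equation of [6]. As a nonlinear check, the fixed-point equation at order $z$ gives
$$\lambda_\Phi=\frac{8\pi^2}3\,\mu_\Phi\big[(A-2)(1+\mu_\Phi)^2-A\mu_\Phi^2\big].\tag{A1}$$
Three solutions with $N=2$ are listed in [6], and (A1) reproduces all of them:

| $g_h$ | $\mu_h$ | $\mu_\Phi$ | $\lambda_\Phi$ in [6] | $\lambda_\Phi$ from (A1) |
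|---|---|---|---|---|
| 0.147 | −0.656 | 0.286 | −10.8 | −10.8 |
| 0.219 | −0.730 | −0.230 | −2.22 | −2.2 |
| 0.190 | −0.695 | 0.0487 | −0.0758 | −0.076 |

## Appendix B: Large-order asymptotics

### 1. Reduction to one variable

The highest coupling on the right-hand side of (3) is $y_{n+1}$. It enters linearly, with coefficient $-2(n+2)+\partial_2q+n\,\partial_4q$. The derivatives of $q$ are taken at $z=0$, where they are $O(\sigma)$. The coefficient is thus nonzero for all $n$ on a fixed disc $|\sigma|\le\sigma_0$.

On this disc the fixed-point equations determine analytic functions $y_n(\sigma)$. The fixed points of order $N$ are the zeros of $y_{N+1}(\sigma)$.

In the same way, the linearised equations with eigenvalue $\theta$ and $\varphi_{n_0}=1$ determine $\varphi_n(\sigma,\theta)$. The stability matrix is a Hessenberg matrix with nonzero superdiagonal. Its characteristic polynomial is therefore a nonzero constant times $\varphi_{N+1}(\sigma,\theta)$.

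Expand $y=\sum_{l\ge1}\sigma^ly^{(l)}$ and $\sigma\varphi=\sum_{l\ge1}\sigma^l\varphi^{(l)}$. Each coefficient solves
$$2(n+2)\,v_{n+1}=(2n-D-\theta)\,v_n+S_n,\qquad n\ge n_0,\tag{B1}$$
with $\theta=0$ in the case of $y^{(l)}$.

For $l=1$ we have $S=0$ and $v_{n_0}=1$, so that
$$\varphi^{(1)}_n=\Omega(\theta)\,\frac{\Gamma\big(n-\frac{D+\theta}2\big)}{\Gamma(n+2)},\qquad y^{(1)}=\varphi^{(1)}\big|_{\theta=0}.\tag{B2}$$
For $l\ge2$ we have $v_{n_0}=0$. The source $S$ is the order-$\sigma^l$ part of $q$, or of its derivative in the direction $\sigma\varphi$. It involves only lower orders.

From now on $\theta$ ranges over a fixed compact set, and all estimates are uniform on it.

### 2. A bound to all orders in $\sigma$

**Lemma 1.** *For every $\nu>1$ there is a $C$ such that $|v_n|\le C^l(\nu l)^n$ for all $n$ and $l$. Here $v$ is $y^{(l)}$ or $\varphi^{(l)}$, or the image of either under $\partial_z$, $z\partial_z$ or $z\partial_z^2$.*

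*Proof.* Let $|v|_a=\sup_n|v_n|a^{-n}$. The Leibniz rule gives $|v\tilde v|_{a+\tilde a}\le|v|_a\,|\tilde v|_{\tilde a}$.

For $a\ge\nu$ put $G_n=(n+1)v_na^{1-n}$. Then (B1) becomes
$$G_{n+1}=\frac{2n-D-\theta}{2(n+1)a}\,G_n+\tfrac12S_na^{-n}.$$
The multiplier is bounded, and for large $n$ its modulus is below a constant less than one, uniformly in $a\geq\nu$. Hence $\sup_n|G_n|\le C_1(|G_{n_0}|+|S|_a)$. This supremum bounds the norms $|\cdot|_a$ of $v$, $v'$, $zv'$ and $zv''$.

Let $m_l$ be the largest of these four norms for $y^{(l)}$ at $a=\nu l$. Enlarge $m_1$ to be at least $1$, so that it also accounts for the argument $\sigma$ of $q$. Let $\hat q(m)$ be the series obtained from $q$ by taking moduli of the coefficients and setting all five arguments equal to $m$. Then
$$m_l\le C_1\,[s^l]\,\hat q\Big(\sum_im_is^i\Big),\qquad l\ge2 .$$
By induction, the $m_l$ are dominated by the Taylor coefficients of the solution of $m=m_1s+C_1\hat q(m)$. Since $\hat q=O(m^2)$, this solution is analytic at $s=0$, and so $m_l\le C^l$.

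For $\varphi$ the same argument gives the analytic majorant $\tilde m=\tilde m_1s+C_1\hat q'(m)\,\tilde m$. ∎

Fix $L\geq2$ and $\varrho<1-1/L$, so that $\varrho\,e^{1/L}<1$. For $l\ge L$ we have $l^n\le L^ne^{n(l-L)/L}$. Summing a geometric series gives, for $|\sigma|=O(\varrho^n)$ and large $n$,
$$\sum_{l\ge L}|\sigma|^l\Big(|y_n^{(l)}|+|\varphi_n^{(l)}|\Big)\le4\,(C|\sigma|)^L(\nu L)^n .\tag{B3}$$

### 3. Fixed order in $\sigma$

Say that $v$ has *type* $(l,\gamma,c)$ if $v_n=l^n(n/l)^\gamma\,[c+O(1/n)]$, where $c=0$ is allowed. We need two rules.

*Products.* Types $(l,\gamma,c)$ and $(l',\gamma',c')$ multiply to $(l+l',\gamma+\gamma',cc')$. Indeed, the Leibniz rule can be written as
$$(v\tilde v)_n=(l+l')^n\;\mathbb E\big[\,l^{-B}v_B\;\,l'^{-(n-B)}\tilde v_{n-B}\big],\tag{B4}$$
where $B$ is binomial with $n$ trials and success probability $l/(l+l')$. The quantity in brackets is polynomially bounded. Deviations of $B$ from its mean by a fixed fraction of $n$ have exponentially small probability. On the remaining set we expand about the mean. The linear term averages out, and the quadratic term is of relative order $1/n$.

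*Inversion.* If $S$ has type $(l,\gamma,c)$ with $l\ge2$, then the solution of (B1) has $zv'$ of type $\big(l,\gamma,\frac c{2(l-1)}\big)$. To see this, put $\hat v_n=nv_n\,l^{-n}(n/l)^{-\gamma}$. Then
$$\hat v_{n+1}=\Big(\frac1l+O(n^{-1})\Big)\hat v_n+\frac c{2l}+O(n^{-1}).$$
This recursion is contracting, so $\hat v_n=\frac c{2(l-1)}+O(n^{-1})$.

If $zv'$ has type $(l,\gamma,c)$, then $zv''$ has type $(l,\gamma,lc)$. The functions $v$ and $v'$ have types with exponent $\gamma-1$.

**Lemma 2.** *For each fixed $l$,*
$$n\,y_n^{(l)}=l^n\Big(\frac nl\Big)^{-l\delta}\big[c_l\,\Omega_0^l+O(n^{-1})\big],$$
$$n\,\varphi_n^{(l)}=l^n\Big(\frac nl\Big)^{-l\delta-\theta/2}\big[l\,c_l\,\Omega_0^{l-1}\,\Omega(\theta)+O(n^{-1})\big].$$

*Proof.* For $l=1$ this is (B2) with Stirling's formula. Assume it below order $l$. The source at order $l$ is a finite sum of products, of three kinds.

- A product containing the argument $\sigma$ is $O\big((l-1)^nn^{\rm const}\big)$, which is negligible.
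- A product containing $y$ or $y'$, or their variations, loses at least one power of $n$.
- By assumption 3, all other products come from $f(zy'')$.

The two rules then give the recursion (4) for the amplitudes of $y^{(l)}$. For the amplitudes $d_l\,\Omega_0^{l-1}\Omega(\theta)$ of $\varphi^{(l)}$ they give $d_1=1$ and
$$2(l-1)\,d_l=[\zeta^l]\ f'\Big(\sum_i ic_i\zeta^i\Big)\sum_i i\,d_i\zeta^i .$$
Applying $\zeta\partial_\zeta$ to the generating form of (4) shows that $d_l=lc_l$. ∎

## Appendix C: Fixed points and critical exponents

Throughout this Appendix, $n=N+1$ and
$$T_l(\sigma)=c_l\,(\Omega_0\sigma)^l\,l^n\,(n/l)^{-l\delta}.$$
We take $L=J+2$ in (B3), with $\nu$ sufficiently close to $1$. By Lemma 2, $n\,y_n(\sigma)$ is the sum of the terms $T_l\,[1+O(1/n)]$ with $l\le J+1$, plus a tail controlled by (B3).

### 1. Proof of Result 1

If $|\sigma|$ equals $r^n$ up to powers of $n$, then $T_l$ has exponential rate $\ln l+l\ln r$. This is strictly concave in $l$. The tail has at most the rate of $l=L$, plus $\ln\nu$.

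On the circle $|\sigma|=\varrho^N$, the rate has its unique integer maximum at $l=J+1$. By Rouché's theorem, $y_n(\sigma)$ has exactly $J+1$ zeros inside. One of them is the Gaussian zero $\sigma=0$.

For $j\le J$, let $\hat\sigma_j\neq0$ solve $T_j+T_{j+1}=0$. Its value is the leading term of (6). Here $r=j/(j+1)$, so the maximal rate is attained exactly at $l=j$ and $l=j+1$. Uniformly for $|\xi-1|\le\frac12$,
$$\frac{n\,y_n(\xi\hat\sigma_j)}{T_j(\hat\sigma_j)}=\xi^j(1-\xi)+O(n^{-1}).$$
There is therefore exactly one zero in this disc, at $\xi=1+O(1/n)$. It is real, because nonreal zeros come in conjugate pairs. These $J$ zeros are distinct and exhaust the count. ∎

Equation (7) follows from $c_2=2$, $\Omega_0=2/\Gamma(A/2-1)$ and (A1).

### 2. Proof of (8) and (9)

At $\sigma=\sigma_j$ we have $T_{j+1}=-T_j\,[1+O(1/n)]$. The other orders and the tail are again exponentially smaller. Lemma 2 gives
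$$n\,\sigma_j\,\varphi_n(\sigma_j,\theta)=\frac{j\,T_j}{\Omega_0}\Big(\frac nj\Big)^{-\theta/2}\big[\chi_j(\theta)+O(n^{-1})\big].$$
The prefactor has no zeros, which proves (8). Hurwitz's theorem gives (9). By assumption 1 the two sets in (9) are disjoint, so all zeros of $\chi_j$ are simple. ∎

### 3. Proof of (10)

Let $j=1$ and $x=-\theta/2$. We work near $\theta^{(m)}$ and near $\theta=0$, where $\Omega(\theta)\neq0$. Define $\mathcal R_k(\theta)=\varphi_k^{(2)}/\varphi_k^{(1)}$.

Since $\varphi(\sigma,0)=\partial_\sigma y$, we have $y^{(2)}=\frac12\varphi^{(2)}|_{\theta=0}$. Up to exponentially small terms, the fixed-point and eigenvalue conditions are $1+\frac12\sigma\mathcal R_n(0)=0$ and $1+\sigma\mathcal R_n(\theta)=0$. Together they give
$$\mathcal R_n(\theta)/\mathcal R_n(0)=\tfrac12\tag{C1}$$
to the same accuracy. From (B1),
$$\mathcal R_{k+1}-\mathcal R_k=\frac{k\,S_k}{2(k+2)\,w_k(\theta)},\qquad w(\theta)=z\,\partial_z^2\varphi^{(1)},\tag{C2}$$
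where $S$ is the source of $\varphi^{(2)}$.

Put $\gamma=x-\delta$ and $\gamma_0=-\delta$. By (B2),
$$w_k(\theta)=\Omega(\theta)\,k^\gamma\Big[1+\frac{e(\gamma)}k+O(k^{-2})\Big],\qquad e(\gamma)=\frac{(\gamma-1)(\gamma+4)}2 .$$
The leading part of $S$ is $f''(0)\,w(0)\,w(\theta)$, with $f''(0)=4c_2\neq0$. In (B4) the variable $B$ now has mean $k/2$, variance $k/4$ and vanishing third central moment. This yields
$$\big[w(0)\,w(\theta)\big]_k=\Omega_0\,\Omega(\theta)\,2^k\Big(\frac k2\Big)^{\gamma+\gamma_0}\Big[1+\frac{2e(\gamma)+2e(\gamma_0)+\frac12(x^2-\gamma-\gamma_0)}k+O(k^{-2})\Big].$$
Quadratic monomials containing $y$ or $y'$ add to the bracket a term $\text{const}/k$, with a constant independent of $x$, and terms $O(k^{-2})$. Monomials containing $\sigma$ are exponentially smaller.

After division by $w_k(\theta)$, the $x$-dependent part of the $1/k$ coefficient is
$$e(\gamma)-e(\gamma_0)+\tfrac12(x^2-x)=x\Big(x-\frac D2\Big).$$
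Thus (C2) becomes
$$\mathcal R_{k+1}-\mathcal R_k=b_0\,2^{-x}\,2^k\,k^{-\delta}\Big[1+\frac{b_1+x(x-D/2)}k+O(k^{-2})\Big],$$
with $b_0\neq0$ and $b_1$ independent of $x$. The sum over $k<n$ is dominated geometrically by its last terms, so
$$\frac{\mathcal R_n(\theta)}{\mathcal R_n(0)}=2^{-x}\Big[1+\frac{x(x-D/2)}n+O(n^{-2})\Big].$$
Solving (C1) near $x_m=-\theta^{(m)}/2$ gives
$$x=x_m+\frac{x_m(x_m-D/2)}{n\ln2}+O(n^{-2}),$$
which is (10). ∎

## Appendix D: Proof of the predictivity bound

Let $\Delta=y-\tilde y$. The prescribed source cancels in the difference, which obeys
$$\partial_t\Delta_n=(2n-D)\,\Delta_n-2(n+2)\,\Delta_{n+1}+E_n .\tag{D1}$$
Here $E=\sum_i b^iv^i$, where $v^i$ runs over $\Delta$, $\Delta'$, $z\Delta'$, $z\Delta''$ and the constant $\Delta_1$. Each $b^i(z,t)$ is a first derivative of the time-dependent $q$, averaged along the segment from $\tilde y$ to $y$. In this $q$ we include the small linear terms caused by the prescribed couplings. The norm $\|\cdot\|_R$ is submultiplicative, so (12) gives $\|b^i\|_R\le C_1\varepsilon$.

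Choose $\vartheta$ with $1<\vartheta<1/c$, and put $R_0=2\vartheta$. Define
$$M=\min\big(N,\lfloor R/\vartheta\rfloor-1\big),\qquad \xi_n=\vartheta^n\sup_{t\ge t_0}|\Delta_n|,\qquad \Xi=\max_{1\le n\le M+1}\xi_n .$$

**The highest coupling.** If $M=N$, then $\xi_{M+1}=0$. Otherwise (12) gives $|\Delta_n|\le2\varepsilon\,n!\,R^{-n}$, and Stirling's formula yields
$$\xi_{M+1}\le2\varepsilon\,\frac{(M+1)!}{(M+1)^{M+1}}\le C_2\,e^{-cR}.\tag{D2}$$

**The nonlinear terms.** For $k\le n\le M$ we have $|v^i_{n-k}|\le(n+1)\,\vartheta^{k-n}\,\Xi$. Since $\binom nk\le n^k/k!$ and $n\vartheta\le R$,
$$|E_n|\le(n+1)\,\vartheta^{-n}\,\Xi\sum_i\|b^i\|_R\le5C_1\varepsilon\,(n+1)\,\vartheta^{-n}\,\Xi .$$

**Integration of the flow.** For $n\ge2$ we have $2n-D>0$. As $\Delta_n$ is bounded, we can integrate (D1) from $t=\infty$. For $n=1$ we have $2-D<0$, and we integrate from $t_0$. In both cases
$$\xi_n\le r_n\,\xi_{n+1}+C_3\,\varepsilon\,\Xi+\delta_{n1}\,\vartheta\,|\Delta_1(t_0)|,\qquad r_n=\frac{2(n+2)}{\vartheta\,|2n-D|},$$
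where $\delta_{n1}$ is the Kronecker symbol.

Because $r_n\to1/\vartheta<1$, any product of $i$ consecutive $r_n$ is at most $C_4r^i$ for some $r<1$. Iterating from $n$ up to $M$ gives
$$\Xi\le C_5\big(\xi_{M+1}+|\Delta_1(t_0)|+\varepsilon\,\Xi\big),$$
with $C_5$ independent of $N$ and $R$. For $C_5\varepsilon\le\frac12$ the last term can be absorbed on the left. Together with (D2) and $\lambda_\Phi-\tilde\lambda_\Phi=16\pi^2\Delta_2$, this proves (13). ∎

## References

[1] S. Weinberg, in *General Relativity: An Einstein Centenary Survey* (Cambridge University Press, 1979).

[2] M. Reuter, Phys. Rev. D **57**, 971 (1998).

[3] A. Eichhorn, arXiv:2606.21522.

[4] M. Shaposhnikov and C. Wetterich, Phys. Lett. B **683**, 196 (2010).

[5] J. M. Pawlowski, M. Reichert, C. Wetterich and M. Yamada, Phys. Rev. D **99**, 086010 (2019), arXiv:1811.11706.

[6] Á. Pastor-Gutiérrez, J. M. Pawlowski and M. Reichert, SciPost Phys. **15**, 105 (2023), arXiv:2207.09817.

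[7] J. M. Pawlowski and M. Reichert, arXiv:2309.10785.

[8] K. Halpern and K. Huang, Phys. Rev. Lett. **74**, 3526 (1995).

[9] T. R. Morris, Phys. Rev. Lett. **77**, 1658 (1996).

[10] I. H. Bridle and T. R. Morris, Phys. Rev. D **94**, 065040 (2016), arXiv:1605.06075.

[11] A. Margaritis, G. Ódor and A. Patkós, Z. Phys. C **39**, 109 (1988).

[12] T. R. Morris, Phys. Lett. B **334**, 355 (1994), arXiv:hep-th/9405190.

[13] C. Laporte, N. Locht, A. D. Pereira and F. Saueressig, arXiv:2207.06749.

[14] G. P. de Brito, B. Knorr and M. Schiffer, arXiv:2302.10989.

[15] C. Wetterich, Phys. Lett. B **301**, 90 (1993).

[16] D. F. Litim, Phys. Rev. D **64**, 105007 (2001).

[17] R. M. Corless, G. H. Gonnet, D. E. G. Hare, D. J. Jeffrey and D. E. Knuth, Adv. Comput. Math. **5**, 329 (1996).
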